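\documentclass[preprint,11pt,authoryear]{elsarticle}
\usepackage{amssymb,amsmath}

\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{frontmatter}

\title{A short proof of growth and convergence for urn models with non-equilibrium attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized P\'olya urns describe a founding population made of $k$ interacting types. Faure and Schreiber considered an attainable attractor of the mean limit ODE at which the growth rate has positive temporal averages. They proved that, with positive probability, the population grows without bound and its distribution converges to the attractor. We give a short, self-contained proof of this theorem. It needs neither stochastic approximation theory nor a division of time into blocks: after one application of the Azuma--Hoeffding inequality, it is a deterministic induction with two explicit Lyapunov functions. The proof also shows that growth is linear in the number of updates, and that the probability of failure is exponentially small in the initial population size. The same method gives the non-convergence theorem for negative averages and identifies the rate of growth along the attractor.
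\end{abstract}

\end{frontmatter}

\section{Introduction}

The fate of a small population in a new habitat depends on chance and on its composition. When individuals of different genotypes or strategies interact, the composition may oscillate forever, and the population may then pass through alternating phases of expected growth and expected decline. Whether it can establish should depend on the balance between these phases.

The generalized urn models of \citet{Sch01} make this question precise. In these models the type frequencies of a large population approximately follow a mean limit ordinary differential equation (ODE). \citet{BST04} proved that growth and convergence to an attainable attractor of this ODE have positive probability when the growth rate is positive at every point of the attractor. \citet{FS15} showed that positive temporal averages are enough (Theorem~\ref{thm:FS} below).

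Their proof, the only one we know of, extends the scheme of \citet{BST04}. The frequencies are written as a stochastic approximation with random step sizes, and time is cut into random blocks. On each block one bounds the population size, compares the frequencies with the ODE, and compares the relative increments of the population with the integral of the growth rate. A matching of added and removed balls converts the last comparison into actual growth. The conditional probabilities of success are then chained over the blocks, and convergence is deduced from the theory of asymptotic pseudotrajectories and chain transitive sets \citep{Ben99,Sch01}.

Here, we replace these steps by one pathwise estimate and one induction. We work with the numbers of individuals instead of their frequencies, so that all the noise is carried by a single martingale with bounded increments. Subtracting this martingale gives a chain rule for homogeneous functions of the population (Lemma~\ref{lem:chain}). We apply it to two integrals along the mean dynamics: that of the population size, and that of the distance to the cone over a neighborhood of the attractor. Up to the error in the chain rule, the first gains at least one unit at \emph{every} update, even while the population declines, and the second does not increase. These two facts give growth and convergence. Beyond elementary probability and the basic properties of Lipschitz ODEs, we use only the Azuma--Hoeffding inequality.

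The individual devices are classical. Building a Lyapunov function by integrating along orbits goes back to \citet{Mas49}. Lyapunov functions derived from a deterministic limit were used for reflected diffusions and queueing networks by \citet{DW94} and \citet{Mey95}. Closest in spirit is the work of \citet{JS14}, who use a homogeneous function built from an ODE to prove positive recurrence without a fluid limit theorem. Their transience criterion, like Meyn's, does use fluid limits, and assumes growth in every direction. Subtracting the accumulated noise is a form of the perturbed state method \citep{KY03}. The compactness argument for Lemma~\ref{lem:ode}(ii) comes from the theory of average Lyapunov functions \citep{Hof81,Hut84}.

Section~\ref{sec:models} presents the models and the theorem of Faure and Schreiber. In Section~\ref{sec:main} we prove a stronger form of that theorem, and then their partial converse. Section~\ref{sec:app} applies the method to the rate of growth. Two routine lemmas are proved in the Appendix.

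\section{Generalized Urn Models}\label{sec:models}

We keep the setting and the notation of \citet{FS15}.

\subsection{The Urn Models}

For $w\in\R^k$, write $|w|=\sum_i|w^i|$ and $\alpha(w)=\sum_i w^i$, and let $S_k=\{x\in\R_+^k:|x|=1\}$. The population is a time-homogeneous Markov chain $z(n)$ on $\Z_+^k$ with kernel $\Pi$, whose $i$-th coordinate counts the individuals of type $i$. Its law when $z(0)=z$ is denoted by $\P_z$. We assume throughout:
\begin{list}{}{}
\item (A1) For some integer $m\ge1$, every jump satisfies $|z(n+1)-z(n)|\le m$.
\item (A2) There are $a>0$ and Lipschitz maps $p_w:S_k\to[0,1]$, indexed by the $w\in\Z^k$ with $|w|\le m$, such that
\[
|\Pi(z,z+w)-p_w(z/|z|)|\le a/|z|\quad\mbox{for all }z\ne0.
\]
\end{list}
The population distribution is $x(n)=z(n)/|z(n)|$, with $x(n)=0$ if $z(n)=0$, and $L(x(n))$ is its set of limit points. Neighborhoods are always relative to $S_k$. A point of $S_k$ is \emph{attainable} if, for each of its neighborhoods $U$ and each $M$,
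\[
\P[\,|z(n)|\ge M\mbox{ and }x(n)\in U\mbox{ for some }n\,]>0.
\]
The set of attainable points is denoted by $Att_\infty(X)$.

\subsection{Mean Limit ODEs}

The mean limit ODE and the growth rate are
\[
\frac{dx}{dt}=g(x)=\sum_w p_w(x)(w-x\alpha(w)),\qquad f(x)=\sum_w p_w(x)\alpha(w).
\]
The solution starting at $x\in S_k$ is written $x.t$. It remains in $S_k$ for $t\ge0$.\footnote{If $x^i=0$ and $w^i<0$, then $p_w(x)=0$. For rational $x$ this follows from (A2) applied to large multiples of $x$, and in general from continuity. Thus $g^i(x)\ge0$ when $x^i=0$, while $\alpha(g(x))=0$ on $S_k$.} A set $K\subset S_k$ is \emph{forward invariant} if $K.t\subset K$ for $t\ge0$, and \emph{invariant} if $K.t=K$ for $t\in\R$. An \emph{attractor} is a compact invariant set $\A$ with an open neighborhood $U$ such that
\begin{equation}\label{eq:attr}
\bigcap_{t>0}\overline{\bigcup_{s\ge t}U.s}=\A.
\end{equation}
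Its \emph{basin} $B(\A)$ consists of the $x\in S_k$ for which $\mathrm{dist}(x.t,\A)\to0$ as $t\to\infty$. The condition of positive average growth is
\begin{equation}\label{eq:PAG}
\liminf_{t\to\infty}\frac1t\int_0^t f(x.s)\,ds>0\quad\mbox{for all }x\in B(\A).
\end{equation}
The result to be proved is the following.

\begin{theorem}[Faure and Schreiber, 2015]\label{thm:FS}
Let $\A$ be an attractor satisfying \eqref{eq:PAG} and $B(\A)\cap Att_\infty(X)\ne\emptyset$. Then
\[
\P\left[\sum_n\frac1{|z(n)|^{1+\delta}}<\infty\ \ \forall\delta>0,\ \mbox{ and }\ L(x(n))\subset\A\right]>0.
\]
\end{theorem}

Convergence of the series refers to its tail. This matters only if the empty urn is not absorbing.

\section{Main results}\label{sec:main}

\citet{FS15} point out that their theorem, unlike that of \citet{BST04}, does not provide linear growth. Our proof provides it under the same hypotheses.

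\begin{theorem}[Positive average growth and convergence]\label{thm:pos}
Let $\A$ be an attractor satisfying \eqref{eq:PAG}, and let $Q\subset B(\A)$ be compact. There are $c,\beta,M>0$ such that
\begin{equation}\label{eq:main}
\P_z\big[\,|z(n)|\ge c(|z|+n)\mbox{ for all }n,\mbox{ and }L(x(n))\subset\A\,\big]\ge1-e^{-\beta|z|}
\end{equation}
whenever $|z|\ge M$ and $z/|z|\in Q$. In particular, Theorem~\ref{thm:FS} holds.
\end{theorem}

The same tools prove the partial converse, which is also due to \citet{FS15}.

\begin{theorem}[Negative average growth and non-convergence]\label{thm:neg}
Let $K\subset S_k$ be a compact invariant set such that
\[
\limsup_{t\to\infty}\frac1t\int_0^t f(x.s)\,ds<0\quad\mbox{for all }x\in K.
\]
Then, for some $M>0$,
\[
\P\big[\,|z(n)|\ge M\mbox{ for all large }n,\mbox{ and }L(x(n))\subset K\,\big]=0.
\]
\end{theorem}

\subsection{Key estimates}

We need three lemmas. The first two are routine and are proved in the Appendix. The first makes the pointwise hypotheses uniform.

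\begin{lemma}\label{lem:ode}
(i) The basin of an attractor $\A$ is open. If $K\subset B(\A)$ is compact and $Q$ is a neighborhood of $\A$, then $K.t\subset Q$ for all large $t$. Moreover, $K\cup\A$ has a compact, forward invariant neighborhood contained in $B(\A)$.

(ii) Let $K\subset S_k$ be compact and forward invariant, and let $\varphi:K\to\R$ be continuous. If $\int_0^t\varphi(x.s)\,ds\to\infty$ for each $x\in K$, then there are $b,b'>0$ such that $\int_0^t\varphi(x.s)\,ds\ge bt-b'$ for all $x\in K$ and $t\ge0$.
\end{lemma}

The second is the only probabilistic estimate in the proof of Theorem~\ref{thm:pos}. It concerns the martingale
\[
\xi(n)=\sum_{i<n}\big(z(i+1)-\E[z(i+1)\mid z(i)]\big),
\]
whose increments have norm at most $2m$.

\begin{lemma}\label{lem:noise}
For each $\varepsilon>0$ there are $\beta,N_0>0$ such that, for every initial state $z$ and every $N\ge N_0$,
\[
\P_z\big[\,|\xi(n)|\le\varepsilon(N+n)\mbox{ for all }n,\mbox{ and }\xi(n)/n\to0\,\big]\ge1-e^{-\beta N}.
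\]
\end{lemma}

To state the third, we lift the ODE from frequencies to numbers. Call a map $H$ on $\R^k$ \emph{homogeneous} if $H(sy)=sH(y)$ for $s\ge0$. Let $y^+$ be the coordinatewise positive part of $y\in\R^k$, and set
\[
G(y)=|y^+|\sum_w p_w\big(y^+/|y^+|\big)\,w,
\]
with $G(y)=0$ if $y^+=0$. This vector field is homogeneous. It is globally Lipschitz, because the $p_w$ are bounded and Lipschitz and
\begin{equation}\label{eq:norm}
\left|\frac u{|u|}-\frac v{|v|}\right|\le\frac{2|u-v|}{|u|}\qquad(u,v\ne0).
\end{equation}
Hence the flow $\Phi_t$ of $\dot y=G(y)$ consists of homogeneous maps, which are Lipschitz uniformly for bounded $t$. Since $G(x)=g(x)+f(x)x$ on $S_k$, differentiation shows that, for $x\in S_k$ and $t\ge0$,
\begin{equation}\label{eq:polar}
\Phi_t x=\rho_t(x)\,(x.t),\qquad\mbox{where }\rho_t(x)=\exp\int_0^t f(x.s)\,ds.
\end{equation}
Given $T>0$ and a homogeneous Lipschitz function $\ell:\R^k\to\R$, define
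\begin{equation}\label{eq:V}
V(y)=\int_0^T\ell(\Phi_ty)\,dt,\qquad \dot V(y)=\ell(\Phi_Ty)-\ell(y).
\end{equation}
Both functions are homogeneous and Lipschitz. From $V(\Phi_sy)=\int_s^{s+T}\ell(\Phi_ty)\,dt$ we get $\frac d{ds}V(\Phi_sy)=\dot V(\Phi_sy)$. The next lemma is the analogue of this identity for the urn.

\begin{lemma}[Pathwise chain rule]\label{lem:chain}
For $V$ as in \eqref{eq:V} there is a constant $C>0$ such that, for every $n$ and on every path with $z(0),\dots,z(n-1)\ne0$,
\[
\Big|V(z(n))-V(z(0))-\sum_{i<n}\dot V(x(i))\Big|\le C\,R(n),
\]
where
\[
R(n)=|\xi(n)|+\sum_{i<n}\frac{1+|\xi(i)|}{|z(i)|}.
\]
\end{lemma}

\noindent{\bfseries Proof.}
Let $y(i)=z(i)-\xi(i)$. Fix $i<n$, write $z,x,y$ for $z(i),x(i),y(i)$, and put $h=1/|z|\le1$ and $r=1+|\xi(i)|$. The implied constants below depend only on the model and on $\ell$ and $T$. By (A1) and (A2),
\[
y(i+1)-y=\sum_w\Pi(z,z+w)\,w=G(x)+O(h).
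\]
For $0\le s\le h$ we have
\[
|\Phi_sy-z|\le|\Phi_sy-\Phi_sz|+|z|\,|\Phi_sx-x|=O(r).
\]
As $G$ and $\dot V$ are Lipschitz and homogeneous, and $hz=x$, it follows that
\begin{align*}
\Phi_hy-y&=\int_0^hG(\Phi_sy)\,ds=G(x)+O(hr),\\
V(\Phi_hy)-V(y)&=\int_0^h\dot V(\Phi_sy)\,ds=\dot V(x)+O(hr).
\end{align*}
The first line gives $y(i+1)=\Phi_hy+O(hr)$. Since $V$ is Lipschitz, the second then gives $V(y(i+1))-V(y(i))=\dot V(x(i))+O(hr)$. To conclude, sum over $i<n$ and use $y(0)=z(0)$ and $V(z(n))=V(y(n))+O(|\xi(n)|)$. $\blacksquare$

\subsection{Proof of Theorem \ref{thm:pos}}

\noindent{\bfseries Two Lyapunov functions.}
By Lemma~\ref{lem:ode}(i), we may enlarge $Q$ to a compact, forward invariant neighborhood of $\A$ in $B(\A)$, and then take a compact, forward invariant neighborhood $K\subset B(\A)$ of $Q$. By both parts of that lemma, with $\varphi=f$, there is $T>0$ such that $K.T\subset Q$ and $\rho_T\ge2$ on $K$.

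Let $d_Q(y)$ be the distance from $y$ to the closed cone $\{sq:s\ge0,\ q\in Q\}$. This function is homogeneous and Lipschitz. Define
\begin{equation}\label{eq:WD}
W(y)=\int_0^T|\Phi_ty|\,dt,\qquad D(y)=\int_0^Td_Q(\Phi_ty)\,dt.
\end{equation}
By \eqref{eq:polar} and \eqref{eq:V},
\begin{equation}\label{eq:signs}
\dot W=\rho_T-1\ge1\quad\mbox{and}\quad\dot D=-d_Q\le0\qquad\mbox{on }K.
\end{equation}
Considering the integrands at $t=0$, we see that $W>0$ on $S_k$ and $D>0$ on $S_k\setminus Q$. Forward invariance gives $D=0$ on $Q$. The closure of $S_k\setminus K$ does not meet $Q$, so by compactness there is $\eta\in(0,1)$ such that
\begin{equation}\label{eq:eta}
\eta\le W\le1/\eta\ \mbox{ on }S_k,\qquad D>\eta\ \mbox{ on }S_k\setminus K.
\end{equation}

\medskip\noindent{\bfseries Growth.}
Let $C$ be a constant for which Lemma~\ref{lem:chain} holds for both $W$ and $D$. Put
\[
c=\eta^2/2,\qquad\varepsilon=c^2\eta/(3C).
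\]
Take $\beta$ and $N_0$ from Lemma~\ref{lem:noise}, and let $M=\max\{N_0,1/\varepsilon\}$. Suppose that $x(0)\in Q$ and $N=|z(0)|\ge M$, and fix a path in the event of Lemma~\ref{lem:noise}. It suffices to show that this path belongs to the event in \eqref{eq:main}.

We prove by induction that
\begin{equation}\label{eq:ind}
|z(n)|\ge c(N+n)\quad\mbox{and}\quad x(n)\in K.
\end{equation}
This is clear for $n=0$. If it holds at all times $i<n$, then $(1+|\xi(i)|)/|z(i)|\le2\varepsilon/c$ at these times, so
\[
C\,R(n)\le\frac{3C\varepsilon}{c}(N+n)=c\eta(N+n).
\]
Lemma~\ref{lem:chain} for $W$, with \eqref{eq:signs} and \eqref{eq:eta}, gives
\[
\frac{|z(n)|}\eta\ge W(z(n))\ge\eta N+n-c\eta(N+n)\ge\frac\eta2(N+n),
\]
that is, $|z(n)|\ge c(N+n)$. Since $D(z(0))=0$, the same lemma for $D$ gives
\[
|z(n)|\,D(x(n))=D(z(n))\le c\eta(N+n)\le\eta\,|z(n)|.
\]
Thus $x(n)\in K$ by \eqref{eq:eta}, and the induction is complete.

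\medskip\noindent{\bfseries Convergence.}
From \eqref{eq:ind} and $\xi(n)/n\to0$ we get $R(n)=o(n)$. Let $Q'$ be any compact neighborhood of $\A$. Choose $T'>0$ with $K.T'\subset Q'$, and define $D'$ as in \eqref{eq:WD} using $Q'$ and $T'$. Again $\dot D'\le0$ on $K$, so Lemma~\ref{lem:chain} yields
\[
0\le|z(n)|\,D'(x(n))\le D'(z(0))+o(n).
\]
By \eqref{eq:ind}, $D'(x(n))\to0$. As $D'$ is continuous, and positive on $S_k\setminus Q'$, we get $L(x(n))\subset Q'$. Since $Q'$ was arbitrary, $L(x(n))\subset\A$. This proves \eqref{eq:main}.

\medskip\noindent{\bfseries Attainability.}
Under the hypotheses of Theorem~\ref{thm:FS}, apply \eqref{eq:main} to a compact neighborhood $Q\subset B(\A)$ of an attainable point. There are a time $n_0$ and a state $z$ with $|z|\ge M$, $z/|z|\in Q$ and $\P[z(n_0)=z]>0$. The Markov property at time $n_0$ gives
\[
\P\left[\liminf_n\frac{|z(n)|}n\ge c\ \mbox{ and }\ L(x(n))\subset\A\right]>0.
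\]
On this event $\sum_n|z(n)|^{-1-\delta}$ converges for every $\delta>0$. $\blacksquare$

\subsection{Proof of Theorem \ref{thm:neg}}

By Lemma~\ref{lem:ode}(ii) with $\varphi=-f$, there is $T>0$ such that the open set $U=\{x\in S_k:\rho_T(x)<1/2\}$ contains $K$. Define $W$ by \eqref{eq:WD} with this $T$, so that $\dot W<-1/2$ on $U$. For an integer $q\ge2m$, let
\[
Z_q=\{z:|z|\ge q^2,\ z/|z|\in U\}.
\]
If $z(0)=z\in Z_q$ and $i\le q$, then (A1) and \eqref{eq:norm} give
\[
|z(i)|\ge q^2/2,\qquad|\xi(i)|\le2mq,\qquad|x(i)-x(0)|\le2m/q.
\]
Hence $\sum_{i<q}\dot V(x(i))\le-q/2+O(1)$ for $V=W$, and $R(q)=|\xi(q)|+O(1)$, uniformly in $q$ and $z$. Orthogonality of martingale increments gives $\E_z|\xi(q)|\le2km\sqrt q$. By Lemma~\ref{lem:chain}, we can therefore fix $q$ so large that
\[
\E_z[W(z(q))]-W(z)\le-q/2+O(\sqrt q)\le-1\quad\mbox{for all }z\in Z_q.
\]

We finish with the argument of \citet{Fos53}. Let $\sigma=\inf\{j\ge0:z(jq)\notin Z_q\}$. Then $W(z((j\wedge\sigma)q))+j\wedge\sigma$ is a supermartingale. Since $W\ge0$, we get $\E_z[\sigma]\le W(z)<\infty$. So the chain almost surely leaves $Z_q$ from any initial state. By the Markov property, the event that $z(n)\in Z_q$ for all large $n$ has probability zero. For $M=q^2$, it contains the event of the theorem. $\blacksquare$

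\section{Applications}\label{sec:app}

\citet[Section 4]{FS15} apply Theorem~\ref{thm:FS} to replicator processes and to selection-mutation processes with a stable cycle. By Theorem~\ref{thm:pos}, the growth obtained in these applications is linear. The chain rule also determines its rate.

Let $\A$ be an attractor satisfying \eqref{eq:PAG}. On $\A$, formula \eqref{eq:polar} holds for all real $t$, and $\rho_{-t}(x)=1/\rho_t(x.(-t))$. By Lemma~\ref{lem:ode}(ii), $\delta_t=\max_{\A}\rho_{-t}$ tends to zero exponentially as $t\to\infty$. Therefore
\[
v(x)=\int_{-\infty}^0\rho_t(x)\,dt
\]
is a positive continuous function on $\A$.

\begin{corollary}\label{cor:rate}
Almost surely on the event in \eqref{eq:main}, every limit point $(x,r)$ of the sequence $(x(n),|z(n)|/n)$ satisfies $r=1/v(x)$.
\end{corollary}

\noindent{\bfseries Proof.}
Take $\ell(y)=|\Phi_{-T}y|$ in \eqref{eq:V}. On $\A$ we have $V=\int_{-T}^0\rho_t\,dt$ and $|\dot V-1|\le\delta_T$. Almost surely on the event considered, $R(n)=o(n)$ and $\mathrm{dist}(x(n),\A)\to0$. Dividing the estimate of Lemma~\ref{lem:chain} by $n$ and passing to the limit along a subsequence gives $|rV(x)-1|\le\delta_T$. Now let $T\to\infty$. $\blacksquare$

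\medskip
If $f\ge\lambda>0$ on $\A$, then \eqref{eq:PAG} holds and $v\le1/\lambda$. We thus recover the bound $\liminf_n|z(n)|/n\ge\lambda$ of \citet[Theorem 7]{BST04}. If $\A$ is a cycle of period $\theta$, then the rate at the point $x$ of the cycle is
\[
\frac1{v(x)}=\frac{1-\rho_{-\theta}(x)}{\int_{-\theta}^0\rho_t(x)\,dt}.
\]
It is positive along the whole cycle, including the points where $f$ is negative.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:ode}}

(i) The compact sets in \eqref{eq:attr} decrease to $\A$. Hence $U.t$ lies in any given neighborhood of $\A$ for all large $t$. It follows that $B(\A)$ is the union over $t\ge0$ of the open sets $\{x\in S_k:x.t\in U\}$. Finitely many of them cover $K$, which proves the first two assertions.

For the third, take a compact neighborhood $K_0\subset B(\A)$ of $K\cup\A$, and $T$ such that $K_0.t\subset K_0$ for $t\ge T$. The set $\bigcup_{t\ge0}K_0.t=\bigcup_{0\le t\le T}K_0.t$ is compact, forward invariant and contained in $B(\A)$.

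(ii) Finitely many of the relatively open sets $\{x\in K:\int_0^t\varphi(x.s)\,ds>1\}$, $t>0$, cover $K$. So there is $T$ such that, from any point of $K$, the integral reaches $1$ within time $T$. Fix $x\in K$. By forward invariance we can iterate, obtaining times $0=t_0<t_1<\cdots$ with $t_{j+1}-t_j\le T$ and $\int_0^{t_j}\varphi(x.s)\,ds=j$. In particular $t_j\to\infty$. For $t_j\le t<t_{j+1}$,
\[
\int_0^t\varphi(x.s)\,ds\ge j-T\max_K|\varphi|\ge\frac tT-1-T\max_K|\varphi|.\qquad\blacksquare
\]

\subsection{Proof of Lemma \ref{lem:noise}}

The Azuma--Hoeffding inequality \citep{Azu67} states that a real martingale $Y$ with $Y_0=0$ and $|Y_{n+1}-Y_n|\le\kappa$ satisfies $\P[|Y_n|\ge u]\le2\exp(-u^2/(2n\kappa^2))$ for $u>0$ and $n\ge1$. Apply it to each coordinate of $\xi$, with $\kappa=2m$. Setting $\gamma=\varepsilon^2/(8k^2m^2)$, we obtain for $n\ge1$ and $N\ge0$
\[
\P_z[\,|\xi(n)|>\varepsilon(N+n)\,]\le2k\,e^{-\gamma(N+n)^2/n}\le2k\,e^{-\gamma(N+n)}.
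\]
The sum over $n\ge1$ is at most $(2k/\gamma)e^{-\gamma N}$, which is less than $e^{-\gamma N/2}$ for large $N$. We take $\beta=\gamma/2$. The same bound, with $N=0$ and arbitrary $\varepsilon$, shows by the Borel--Cantelli lemma that $\xi(n)/n\to0$ almost surely. $\blacksquare$

\end{document}
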